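\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathfrak M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wcon}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Forward-backward parabolic equations]{Weak and Lipschitz solutions for forward-backward parabolic equations with general fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the initial-boundary value problem for $u_t=\dv(A(Du))$ has a weak solution for every continuous flux $A$ with the usual power growth and coercivity, on every bounded open set and for every $L^2$ initial datum. No monotonicity, symmetry or potential structure is assumed. There is either exactly one solution or a continuum of them, and we characterize the two alternatives. The proof rests on the fact that the lamination hull of the graph of $A$ always contains many maximal monotone graphs. For radial fluxes and smooth data we obtain Lipschitz solutions. Here we remove the convexity of the domain from the theorem of Kim and Yan on equations of Perona-Malik type, allow profiles of general shape, and find the exact threshold of uniqueness for equations of H\"ollig type on convex domains in all dimensions.
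\end{abstract}
\maketitle

\section{Introduction}

A quantity whose flux is determined by the spatial gradient $Du$ of its density $u=u(x,t)$ evolves according to the diffusion equation $u_t=\dv(A(Du))$, where $A\colon\R^n\to\R^n$ is a given continuous function. Let $\Omega\subset\R^n$ be a bounded open set, $T>0$ and $\Omega_T=\Omega\times(0,T)$. We consider the problem
\begin{equation}\label{ibP}
\begin{cases}
u_t=\dv(A(Du)) & \text{in }\Omega_T,\\
A(Du)\cdot\n=0 & \text{on }\partial\Omega\times(0,T),\\
u=u_0 & \text{on }\Omega\times\{t=0\},
\end{cases}
\end{equation}
where $\n$ denotes the outer unit normal.

Suppose that, for some $1<m<\infty$ and $c,C>0$,
\begin{equation}\label{growth}
A(p)\cdot p\ge c|p|^m-C,\qquad |A(p)|\le C(1+|p|^{m-1})\qquad(p\in\R^n).
\end{equation}
If $A$ is also \emph{monotone}, that is, $(A(q)-A(p))\cdot(q-p)\ge0$ for all $p,q$, then (\ref{ibP}) has exactly one weak solution for each $u_0\in L^2(\Omega)$; see \cite{Li,Sh}. Without monotonicity the equation is \emph{forward-backward parabolic}. Approximate solutions may then oscillate, and compactness methods yield only Young measure solutions \cite{KP,De,CS}. The best known examples are \emph{radial} fluxes
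\begin{equation}\label{radial}
A(p)=\sigma(|p|)\frac{p}{|p|},\qquad A(0)=0.
\end{equation}
In the model of Perona and Malik \cite{PM} the \emph{profile} $\sigma$ increases and then decreases to zero. In the model of H\"ollig \cite{Ho} it increases, decreases and increases again.

Exact solutions were first found in dimension one, by H\"ollig \cite{Ho} for piecewise linear profiles and by Zhang \cite{Zh1,Zh2}, who introduced differential inclusions into the subject. In higher dimensions Kim and Yan treated $\sigma(s)=s/(1+s^2)$ on convex domains in \cite{KY1}. In \cite{KY} they considered general profiles of the two types, under the assumption
\begin{equation}\label{smooth}
\begin{cases}
\Omega\text{ is a bounded domain of class }C^{2+\alpha},\quad 0<\alpha<1,\\
u_0\in C^{2+\alpha}(\bar\Omega)\text{ is non-constant and }Du_0\cdot\n=0\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Their Theorem 1.1 gives infinitely many Lipschitz solutions for the Perona-Malik type if $\Omega$ is convex, and for the H\"ollig type if $|Du_0|$ enters the interval on which $\sigma$ is not invertible. A third family of radial profiles was studied in \cite{KY2}. For non-radial fluxes and systems, Yan \cite{Ya} and Guo, Kim and Yan \cite{GKY} constructed irregular Lipschitz solutions under open structural conditions on the graph of $A$, for data that admit a suitable smooth subsolution; see \cite{LY} for the stationary equation. As far as we know, all earlier results on exact solutions of non-monotone problems (\ref{ibP}) require some such structure.

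The main purpose of this paper is to show that no structure is needed. Let
\[
V=\{v\in L^2(\Omega)\mid Dv\in L^m(\Omega;\R^n)\},\qquad m'=m/(m-1).
\]
A function $u\in L^m(0,T;V)\cap C([0,T];L^2(\Omega))$ is a \emph{weak solution} to (\ref{ibP}) if $\beta=A(Du)$ belongs to $L^{m'}(\Omega_T;\R^n)$ and
\begin{equation}\label{balance}
\int_\Omega (u(x,s)-u_0)\zeta\,dx=-\int_0^s\!\!\int_\Omega\beta\cdot D\zeta\,dxdt\qquad\forall\,\zeta\in V,\ s\in[0,T].
\end{equation}
A \emph{Lipschitz solution} is a weak solution, with $m=2$, that lies in $W^{1,\infty}(\Omega_T)$. Under (\ref{smooth}) this agrees with the definition in \cite{KY}. The \emph{monotonicity set} of $A$ is the closed, possibly empty, set
\[
\Lambda=\{p\in\R^n\mid (A(q)-A(p))\cdot(q-p)\ge0\ \ \forall q\in\R^n\}.
\]

\begin{thm}\label{thm:1}
Let $A$ be continuous and satisfy $(\ref{growth})$. Then $(\ref{ibP})$ has a weak solution for every bounded open set $\Omega$ and every $u_0\in L^2(\Omega)$. If some weak solution satisfies $Du\in\Lambda$ a.e., it is the only one. Otherwise there are continuum many.
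\end{thm}

Our second theorem concerns Lipschitz solutions and contains \cite[Theorem 1.1]{KY}. The hypotheses on the profile and the number $s^*$ are specified in Section \ref{sec:statements}.

\begin{thm}\label{thm:2}
Assume $(\ref{smooth})$ and $(\ref{radial})$. Then $(\ref{ibP})$ has continuum many Lipschitz solutions in each of the following cases.

{\bf Case I:} $\sigma$ is of generalized Perona-Malik type.

{\bf Case II:} $\sigma$ is of generalized H\"ollig type and $\|Du_0\|_{L^\infty(\Omega)}>s^*$.

\noindent If $\sigma$ is of generalized H\"ollig type, $\Omega$ is convex and $\|Du_0\|_{L^\infty(\Omega)}\le s^*$, then there is exactly one Lipschitz solution.
\end{thm}

The constructions cited above take place in an open set of pairs $(p,\beta)$ generated from the graph of $A$ by lamination. A general flux has no such set. For instance, if $n\ge2$ and $A(p)=p+a(p)e_1$ with $a$ scalar, then the graph lies in a proper subspace of $\R^{2n}$. We therefore work with the closed lamination hull $H$ of the graph. A topological argument shows that every finite monotone subset of $H$ extends to a maximal monotone graph \emph{inside} $H$, and a generic such graph is strictly monotone away from $\Lambda$. Solving monotone problems with these graphs gives a supply of subsolutions. It also allows us to correct an approximate oscillation so that it takes values in $H$ exactly, and this replaces openness.

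Several ingredients are borrowed. The idea of starting from a monotone modification of the flux comes from \cite{Zh1,Zh2,KY}. The use of continuity points of a Baire-one map is due to Kirchheim \cite{Ki} and was brought to (\ref{ibP}) in \cite{KY1,KY}; see \cite{DM} for the earlier Baire category method. The description of monotone sets by $1$-Lipschitz maps is Minty's \cite{Mi}.

Section \ref{sec:approach} sets up the category method, and Section \ref{sec:statements} gives the detailed statements. Section \ref{sec:prelim} collects results on parabolic equations. The geometry of $H$ is studied in Section \ref{sec:geometry}. The admissible set is defined in Section \ref{sec:admissible}, and the proof of Theorem \ref{thm:1} is completed in Section \ref{sec:oscillation}. Theorem \ref{thm:2} is proved in Section \ref{sec:radial}, which does not use Sections \ref{sec:geometry}--\ref{sec:oscillation}. Results in \cite{KY} are quoted with the numbering of the arXiv version.

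\section{A general Baire category approach}\label{sec:approach}

\subsection{Flows and their fields}
For $z=(p,\beta)$ and $z'=(p',\beta')$ in $\R^{2n}$, put
\[
Q(z)=p\cdot\beta,\qquad \langle z,z'\rangle=p\cdot\beta'+p'\cdot\beta,
\]
so that $Q(z+z')=Q(z)+\langle z,z'\rangle+Q(z')$. We say that $z$ and $z'$ are \emph{null-connected} if $Q(z-z')=0$. Let
\[
K=\{(p,A(p))\mid p\in\R^n\},\qquad K_\Lambda=\{(p,A(p))\mid p\in\Lambda\},
\]
and $Z=L^m(\Omega_T;\R^n)\times L^{m'}(\Omega_T;\R^n)$.

Fix $u_0\in L^2(\Omega)$. A \emph{flow} is a pair $(u,\beta)$ satisfying (\ref{balance}), with $u\in L^m(0,T;V)\cap C([0,T];L^2(\Omega))$ and $\beta\in L^{m'}(\Omega_T;\R^n)$. Its \emph{field} is $z=(Du,\beta)\in Z$. The field determines $u$, and $u$ is a weak solution when $z\in K$ a.e.

For a flow we have $u_t\in L^{m'}(0,T;V')$. The chain rule in the triple $V\subset L^2(\Omega)\subset V'$ (see \cite[Chapter III]{Sh}) gives, for all $s\in[0,T]$ and $v\in V$,
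\begin{equation}\label{energy0}
\tfrac12\|u(s)-v\|_{L^2}^2+\int_{\Omega_s}\beta\cdot(Du-Dv)=\tfrac12\|u_0-v\|_{L^2}^2.
\end{equation}
For two flows with fields $z$ and $\tilde z$ it gives
\begin{equation}\label{energy}
\tfrac12\|u(s)-\tilde u(s)\|_{L^2}^2+\int_{\Omega_s}Q(z-\tilde z)=0.
\end{equation}
By (\ref{energy0}) with $v=0$, a bound for the field in $Z$ bounds $u$ in $L^\infty(0,T;L^2(\Omega))$. Since (\ref{balance}) is linear, weak limits of fields in $Z$ are again fields.

The following is the usual weak-strong uniqueness argument; compare \cite{De} and \cite[Proposition 2.3]{KY}.

\begin{pro}\label{unique}
If a weak solution $u$ satisfies $Du\in\Lambda$ a.e., then it is the only weak solution.
\end{pro}

\begin{proof}
For any other weak solution $\tilde u$, the integrand in (\ref{energy}) is nonnegative.
\end{proof}

\subsection{Perturbations}
Let $G\subset\R^{n+1}$ be a nonempty bounded open set. A \emph{perturbation in $G$} is a function $\omega=(D\varphi,\psi)$ with $(\varphi,\psi)\in C_c^\infty(G;\R^{1+n})$ and $\varphi_t=\dv\psi$. If $G\subset\Omega_T$ and $(u,\beta)$ is a flow, then so is $(u+\varphi,\beta+\psi)$. Since $\int\psi_i=-\int x_i\varphi_t=0$ and $\int\psi\cdot D\varphi=-\int\varphi\varphi_t=0$, we have
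\begin{equation}\label{means}
\int_G\omega=0,\qquad\int_GQ(\omega)=0.
\end{equation}
The next lemma is a variant of \cite[Lemma 5.7]{KY} and \cite[Lemma 3.1]{GKY}.

\begin{lem}\label{wave}
Let $z_1\ne z_2$ be null-connected and let $z$ lie on the open segment $(z_1,z_2)$. For each $G$ and each $0<\epsilon<1$ there exist a perturbation $\omega$ in $G$ and disjoint open sets $G_1,G_2\subset G$ such that
\begin{itemize}
\item[(a)] $|\varphi|<\epsilon$ and $\dist(z+\omega,[z_1,z_2])<\epsilon$ in $G$;
\item[(b)] $z+\omega=z_i$ in $G_i$, and $|G\setminus(G_1\cup G_2)|<\epsilon|G|$;
\item[(c)] $|\varphi_t|<\epsilon$, provided that $z_1$ and $z_2$ have different first components.
\end{itemize}
\end{lem}

\begin{proof}
Write $z_1=z-a\xi$ and $z_2=z+b\xi$, where $a,b>0$, $\xi=(q,\gamma)$, $q\cdot\gamma=0$ and $|q|\in\{0,1\}$. Choose a smooth $1$-periodic function $F$ with $-a\le F''\le b$, such that $F''\in\{-a,b\}$ on open intervals filling all but $\epsilon/2$ of a period. Choose $\chi\in C_c^\infty(G;[0,1])$ equal to $1$ on an open set of measure greater than $(1-\epsilon/2)|G|$. If $|q|=1$, put
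\[
h=\delta^2\chi F(q\cdot x/\delta),\quad\varphi=q\cdot Dh,\quad
\psi=h_tq+(q\cdot D\varphi)\gamma-(\gamma\cdot D\varphi)q.
\]
If $q=0$, put $h=\delta\chi F'(t/\delta)$, $\varphi=\gamma\cdot Dh$ and $\psi=h_t\gamma$. In both cases $\varphi_t=\dv\psi$, $\varphi=O(\delta)$ and $\omega=\chi F''\xi+O(\delta)$, with $\omega=F''\xi$ on the interior of $\{\chi=1\}$. In the first case also $\varphi_t=O(\delta)$. It suffices to take $\delta>0$ small.
\end{proof}

\subsection{Points of continuity}

\begin{lem}\label{baire}
Let $\X$ be the weak closure of a nonempty bounded subset of $Z$, with the weak topology. Then $\X$ is compact and metrizable, and the points of continuity of the inclusion $\X\to L^1(\Omega_T;\R^{2n})$ form a dense $G_\delta$ set. If $\X$ has no isolated points, there are continuum many of them.
\end{lem}

\begin{proof}
The space $Z$ is separable and reflexive. Extension by zero followed by mollification is continuous from $\X$ to $L^1$, so the inclusion is a pointwise limit of continuous maps, and Baire's theorem applies. A dense $G_\delta$ subset of a compact metric space without isolated points contains a Cantor set.
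\end{proof}

\section{Structural conditions on the fluxes:\\ detailed statements of the main theorems}\label{sec:statements}

\subsection{General fluxes}
The following is Theorem \ref{thm:1} in full.

\begin{thm}\label{thm:G}
Let $A\in C(\R^n;\R^n)$ satisfy $(\ref{growth})$, let $\Omega\subset\R^n$ be bounded and open, and let $u_0\in L^2(\Omega)$.
\begin{itemize}
\item[(i)] Problem $(\ref{ibP})$ has a weak solution.
\item[(ii)] If some weak solution satisfies $Du\in\Lambda$ a.e., it is the only one. Otherwise there are continuum many weak solutions.
\item[(iii)] If $u_0\in V$ and $Du_0\notin\Lambda$ on a set of positive measure, then there are continuum many weak solutions.
\end{itemize}
The same holds for the homogeneous Dirichlet condition, that is, when $V$ is replaced by the closure of $C_c^\infty(\Omega)$ in $V$.
\end{thm}

In particular, the weak solution is unique for all $u_0\in C_c^\infty(\Omega)$ if and only if $A$ is monotone.

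\begin{remk}
Coercivity cannot simply be dropped, as $A(p)=-p$ shows. Nor can the solutions be Lipschitz in this generality, even for smooth data. Indeed, let $n=1$ and let $A$ be an increasing homeomorphism of $\R$. If $u$ is a Lipschitz solution, then the functions $A(u_x(\cdot,t))$ are uniformly Lipschitz. Letting $t\to0$ shows that $A(u_0')$ is Lipschitz, which fails for some smooth $u_0$ unless $A$ is locally Lipschitz. We do not know whether Lipschitz solutions exist for smooth compatible data and all smooth non-radial fluxes that are uniformly parabolic at infinity.
\end{remk}

\subsection{Radial fluxes}
Let $A$ be given by (\ref{radial}), with $\sigma$ extended to a continuous odd function on $\R$. Define
\[
\Sigma=\{s\in\R\mid(\sigma(t)-\sigma(s))(t-s)\ge0\ \ \forall t\in\R\},\qquad
s^*=\sup\{s\ge0\mid(0,s)\subset\Sigma\}.
\]
For fixed $|p|$ and $|q|$, the quantity $(A(q)-A(p))\cdot(q-p)$ is affine in the cosine of the angle between $p$ and $q$. Hence $\Lambda=\{p\mid|p|\in\Sigma\}$.

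\textbf{Hypothesis (R):} Each point of $\Sigma$ has a neighborhood in which $\sigma(t)=tf(t^2)$ with $f$ of class $C^{1+\alpha}$, and $\sigma'>0$. In addition, one of the following holds.

\textbf{Case I} (generalized Perona-Malik type): $\sigma>0$ on $(0,\infty)$ and $\liminf_{s\to\infty}\sigma(s)=0$.

\textbf{Case II} (generalized H\"ollig type): for all large $s$, the derivative $\sigma'(s)$ exists and lies between two positive constants.

\smallskip
In \textbf{Case I} we have $\Sigma=\{0\}$ and $s^*=0$. Away from $\Sigma$ the profile need only be continuous. It may have infinitely many local extrema, and in \textbf{Case II} it may change sign.

\begin{thm}\label{thm:R}
Assume $(\ref{smooth})$ and Hypothesis {\rm(R)}, and let $M_0=\|Du_0\|_{L^\infty(\Omega)}$.
\begin{itemize}
\item[(i)] Problem $(\ref{ibP})$ has either exactly one or continuum many Lipschitz solutions.
\item[(ii)] If $M_0>s^*$, which is always so in {\bf Case I}, there are continuum many.
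\item[(iii)] If $M_0\le s^*$ and $\Omega$ is convex, there is exactly one, and it lies in $C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$.
\end{itemize}
\end{thm}

\begin{remk}
The profiles satisfying Hypothesis (PM) of \cite{KY} belong to \textbf{Case I}. Those satisfying Hypothesis (H) of \cite{KY} or Hypothesis (NF) of \cite{KY2} belong to \textbf{Case II}.

Let $\sigma$ be a H\"ollig profile that increases on $[0,s_1]$, decreases on $[s_1,s_2]$ to a value $\sigma(s_2)>0$, and then increases. Then $s^*$ is the number $s_1^*\in(0,s_1)$ with $\sigma(s_1^*)=\sigma(s_2)$. In \cite[Remark 3.8]{KY} the \emph{critical threshold of uniqueness} for $M_0$ was shown to be at most $s_1^*$, and positive if $n=1$. Its positivity on convex domains for $n\ge2$ was left open. By Theorem \ref{thm:R}, it equals $s_1^*$ on convex domains in every dimension.
\end{remk}

\section{Some auxiliary results}\label{sec:prelim}

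\subsection{Parabolic equations}
We use two known existence theorems. The first is the standard result on monotone parabolic problems; see \cite[Chapter 2, \S1]{Li} and \cite[\S III.4]{Sh}.

\begin{thm}\label{lions}
Let $B\colon\Omega_T\times\R^n\to\R^n$ be measurable in $(x,t)$, continuous and monotone in $p$, and satisfy $(\ref{growth})$ uniformly in $(x,t)$. Then there is exactly one flow with $\beta=B(x,t,Du)$ a.e.
\end{thm}

Call a profile $\tilde\sigma(s)=s\tilde f(s^2)$ \emph{parabolic} if $\tilde f$ is locally $C^{1+\alpha}$ on $[0,\infty)$ and $\tilde\sigma'$ lies between two positive constants. We denote its flux by $\tilde A$.

\begin{thm}\label{classical}
Assume $(\ref{smooth})$ and let $\tilde\sigma$ be parabolic. Then $(\ref{ibP})$ with flux $\tilde A$ has a unique solution $u^*\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$, and $|u^*|\le\|u_0\|_{L^\infty(\Omega)}$. If $\Omega$ is convex, then $|Du^*|\le\|Du_0\|_{L^\infty(\Omega)}$.
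\end{thm}

\begin{proof}
This is \cite[Theorem 4.1 and Proposition 2.4]{KY}, based on \cite[Theorem 13.24]{Ln}, except that the last assertion is stated there for $\tilde f\in C^3$. In general, mollify $\tilde\sigma$ with an even kernel. This gives smooth parabolic profiles whose fluxes converge uniformly to $\tilde A$. By (\ref{energy}) and the strong monotonicity of $\tilde A$, the gradients of the corresponding solutions converge to $Du^*$ in $L^2$, so the bound persists.
\end{proof}

On a non-convex domain the next estimate replaces the gradient maximum principle.

\begin{lem}\label{bernstein}
Assume $(\ref{smooth})$. There is a number $L_0\ge1$, depending only on $\Omega$ and $u_0$, with the following property. If $\tilde\sigma$ is parabolic and $\tilde\sigma(s)=\epsilon s$ for all $s\ge1$ and some $\epsilon>0$, then $|Du^*|\le L_0$ in $\Omega_T$.
\end{lem}

\begin{proof}
Write $u=u^*$ and $v=|Du|^2$. On $\partial\Omega$ the vector $Du$ is tangential. Differentiating $Du\cdot\n=0$ along it gives $\partial v/\partial\n\le2\kappa v$, where $\kappa\ge0$ bounds the curvatures of $\partial\Omega$. Let $d\in C^2(\bar\Omega)$ be nonnegative and equal to $\dist(\cdot,\partial\Omega)$ near $\partial\Omega$. Put $g=e^{(2\kappa+1)d}\ge1$ and $w=gv+C_1u^2$. Then $\partial w/\partial\n\le-gv$ on $\partial\Omega$.

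Where $v>1$, the function $u$ solves $u_t=\epsilon\Delta u$ and is smooth in the interior. There
\begin{align*}
\epsilon^{-1}w_t-\Delta w&=-2g|D^2u|^2-4Dg\cdot(D^2u\,Du)-v\Delta g-2C_1v\\
&\le\big(2|Dg|^2+|\Delta g|-2C_1\big)v<0,
\end{align*}
if $C_1=C_1(\Omega)$ is large. So at a maximum point of $w$ in $\bar\Omega_T$, either $t=0$ or $v\le1$. Therefore
\[
v\le w\le\|g\|_{L^\infty}\max\{1,\|Du_0\|_{L^\infty}^2\}+C_1\|u_0\|_{L^\infty}^2=:L_0^2.\qedhere
\]
\end{proof}

\subsection{Modification of the profiles}
For $L>0$, let $\mathcal O_L$ be the set of $(s,r)\in(-L,L)\times\R$ such that $\sigma-r$ takes both signs on $(-L,s)$ and also takes both signs on $(s,L)$. This set is open, bounded and symmetric about the origin.

\begin{lem}[\textbf{Case I}]\label{modI}
Assume $(\ref{smooth})$ and Hypothesis {\rm(R)}, {\bf Case I}. There exist $\delta\in(0,M_0)$, $L>0$ and a parabolic profile $\tilde\sigma$ such that $|Du^*|\le L_0$, $\tilde\sigma=\sigma$ on $[0,\delta]$, and $(s,\tilde\sigma(s))\in\mathcal O_L$ for $\delta<s\le L_0$.
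\end{lem}

\begin{proof}
Fix $0<\delta_0<\min\{1,M_0\}$ with $[0,\delta_0]$ inside the neighborhood of $0$ given by Hypothesis (R). Choose $\epsilon>0$ with $\epsilon L_0<\min_{[\delta_0,L_0]}\sigma$, and then $\delta\in(0,\delta_0)$ with $\sigma(\delta)<\epsilon$. Let $\tilde\sigma=\sigma$ on $[0,\delta]$. On $(\delta,\delta_0]$ take $0<\tilde\sigma'<\sigma'$, with $\tilde\sigma'$ dropping so fast that $\tilde\sigma(\delta_0)<\epsilon$. Continue $\tilde\sigma$ to a parabolic profile with $\tilde\sigma(s)=\epsilon s$ for $s\ge1$. Lemma \ref{bernstein} applies, and $\sigma(\delta)<\tilde\sigma<\sigma$ on $(\delta,L_0]$.

Choose $L$ so that $\sigma(t)<\sigma(\delta)$ for some $t\in(L_0,L)$. If $\delta<s\le L_0$, then $\sigma-\tilde\sigma(s)$ is positive near $s$ and negative at $0$ and at $t$. Hence $(s,\tilde\sigma(s))\in\mathcal O_L$.
\end{proof}

\begin{lem}[\textbf{Case II}]\label{modII}
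Assume Hypothesis {\rm(R)}, {\bf Case II}. There exist $L>0$ and a parabolic profile $\tilde\sigma$ such that $\tilde\sigma=\sigma$ on $\Sigma$ and $(s,\tilde\sigma(s))\in\mathcal O_L$ for all $s\notin\Sigma$.
\end{lem}

\begin{proof}
1. The functions $\sigma_-(s)=\inf_{t\ge s}\sigma(t)$ and $\sigma_+(s)=\sup_{t\le s}\sigma(t)$ are finite, continuous and nondecreasing. We have $\sigma_-\le\sigma\le\sigma_+$ and $\Sigma=\{\sigma_-=\sigma_+\}$. The open set $\R\setminus\Sigma$ is bounded; choose $L$ with its closure in $(-L,L)$. It has finitely many components. Otherwise some component would lie, together with its endpoints, in an interval where $\sigma'>0$, and it would then be contained in $\Sigma$.

Let $(a,b)$ be a component, $a<s<b$ and $\sigma_-(s)<r<\sigma_+(s)$. Then $\sigma(a)<r<\sigma(b)$. Also $\sigma>r$ somewhere in $(a,s)$, and $\sigma<r$ somewhere in $(s,b)$. Thus $(s,r)\in\mathcal O_L$, and it suffices to arrange that $\sigma_-<\tilde\sigma<\sigma_+$ on $(a,b)$.

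2. Just to the right of $a$, the function $\sigma$ is strictly increasing and $\sigma_+=\sigma>\sigma_-$. This forces $\sigma_-$ to be constant there, equal to $\sigma(a)$. Similarly, $\sigma_-=\sigma$ and $\sigma_+=\sigma(b)$ just to the left of $b$. Let $g=(\sigma_-+\sigma_+)/2$. Take $a'>a$ close to $a$ and $b'<b$ close to $b$, and define
\[
h(s)=\sigma(s)-(s-a)^3\ \text{ on }[a,a'],\qquad h(s)=\sigma(s)+(b-s)^3\ \text{ on }[b',b].
\]
Then $h'>0$ on these intervals, $g<h<\sigma_+$ on $(a,a']$, $\sigma_-<h<g$ on $[b',b)$, and $h(a')<h(b')$. On $[a',b']$ put $h=\min\{\max\{g,h(a')\},h(b')\}$. The function $h$ is continuous and nondecreasing on $[a,b]$, and $\sigma_-<h<\sigma_+$ on $(a,b)$.

Approximate $h$ uniformly by a $C^{1+\alpha}$ function with positive derivative, leaving it unchanged outside a small neighborhood of $[a',b']$. The strict inequalities persist, and we take this function as $\tilde\sigma$ on $(a,b)$. The construction can be made odd, and linear near $0$ if $0\notin\Sigma$. If $0$ is an endpoint of a component, then $\tilde f(\tau)=f(\tau)-\tau$ near $0$. So $\tilde\sigma$ is parabolic in all cases.
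\end{proof}

\section{Geometry of the graph and its hull}\label{sec:geometry}

In Sections \ref{sec:geometry}--\ref{sec:oscillation}, $A$ is continuous and satisfies (\ref{growth}). For $z=(p,\beta)$ let
\[
z^\pm=\tfrac12(p\pm\beta),\qquad N(z)=|p|^m+|\beta|^{m'}.
\]
Then $Q(z)=|z^+|^2-|z^-|^2$ and $\langle z,w\rangle=2(z^+\cdot w^+-z^-\cdot w^-)$.

\subsection{The hull $H$}
A subset of $\R^{2n}$ is \emph{null-convex} if it contains the segment between any two of its null-connected points. Let $S^h$ be the smallest closed null-convex set containing $S$, and put $H=K^h$. Since $Q$ is affine along lines in null directions, each set
\[
\mathcal C(z_0)=\{z\mid Q(z-z_0)\ge0\}
\]
is closed and null-convex.

\begin{lem}\label{basic}
{\rm(a)} There are $c_1,C_1>0$ such that
\begin{equation}\label{coercive}
Q(z-w)\ge c_1N(z)-C_1(1+N(w))\qquad\forall\,z\in H,\ w\in\R^{2n}.
\end{equation}
{\rm(b)} A point $z_0\in\R^{2n}$ lies in $K_\Lambda$ if and only if $K\subset\mathcal C(z_0)$, and in that case $H\subset\mathcal C(z_0)$.
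\end{lem}

\begin{proof}
By (\ref{growth}), $K\subset\{c_0N-Q\le C_0\}$ for some $c_0,C_0>0$. This set is closed and null-convex, because $N$ is convex, so it contains $H$. Young's inequality gives (a).

If $z_0=(p,\beta)$ and $K\subset\mathcal C(z_0)$, then $e\cdot(A(p+te)-\beta)\ge0$ for all $e\in\R^n$ and $t>0$. Letting $t\to0$ gives $\beta=A(p)$, so $z_0\in K_\Lambda$. The rest of (b) is immediate.
\end{proof}

\subsection{Maximal monotone graphs in $H$}
A set $S\subset\R^{2n}$ is \emph{monotone} if $Q(z-z')\ge0$ for all $z,z'\in S$. By Minty's theorem \cite{Mi}, the maximal monotone subsets of $\R^{2n}$ are exactly the graphs $\{z^-=g(z^+)\}$ of $1$-Lipschitz maps $g\colon\R^n\to\R^n$. Such a set $M$ equals $\bigcap_{w\in M}\mathcal C(w)$, so it is null-convex. Let $\M$ be the family of those which are contained in $H$.

A \emph{barrier} is a graph $\Gamma=\{z^+=\gamma(z^-)\}$, where $\gamma\colon\R^n\to\R^n$ is $1$-Lipschitz. Any two points $z,z'$ of a barrier satisfy $Q(z-z')\le0$.

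\begin{lem}\label{degree}
The set $K$ meets every barrier.
\end{lem}

\begin{proof}
Let $\Gamma$ be the barrier given by $\gamma$, and fix $(p_0,\beta_0)\in\Gamma$. For $0\le t\le1$ put
\[
z_t(p)=(p,\,tA(p)+(1-t)p),\qquad F_t(p)=z_t(p)^+-\gamma(z_t(p)^-).
\]
If $F_t(p)=0$, then $z_t(p)\in\Gamma$, and so
\[
t\,(p-p_0)\cdot(A(p)-\beta_0)+(1-t)(p-p_0)\cdot(p-\beta_0)\le0.
\]
Both scalar products are positive for large $|p|$. Hence the zeros of $F_t$ are bounded, uniformly in $t$. Since $F_0(p)=p-\gamma(0)$, the map $F_1$ has Brouwer degree one on a large ball, and therefore has a zero.
\end{proof}

The next lemma is the key to the construction.

\begin{lem}\label{cut}
Let $S$ be null-convex and meet every barrier, and let $z_0\in S$. Then $S\cap\mathcal C(z_0)$ meets every barrier.
\end{lem}

\begin{proof}
Translates of barriers are barriers, so we may assume $z_0=0$. Let $\Gamma$ be the barrier given by $\gamma$. If $\gamma(0)=0$, then $0\in\Gamma$ and we are done. Assume $\gamma(0)\ne0$.

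For $y\in\R^n$, let $\tau$ be the largest number in $(0,1]$ with $|\gamma(\tau y)|\ge\tau|y|$. Let $z(y)$ be the point of $\Gamma$ with $z(y)^-=\tau y$, and put $s(y)=1/\tau\ge1$. Then $Q(z(y))\ge0$, with equality if $s(y)>1$.

We claim that $\Gamma'=\{s(y)z(y)\mid y\in\R^n\}$ is a barrier. Take two of its points, $sz$ and $s'z'$. Since $z,z'\in\Gamma$, we have $\langle z,z'\rangle\ge Q(z)+Q(z')\ge0$. Also $s^2Q(z)=Q(z)$, and likewise for $z'$. Hence
\[
Q(sz-s'z')=Q(z)+Q(z')-ss'\langle z,z'\rangle\le Q(z-z')\le0.
\]
As $(s(y)z(y))^-=y$, the claim follows.

Thus $S$ contains a point $sz\in\Gamma'$. If $s=1$, then $z\in S$. If $s>1$, then $sz$ is null-connected to $0\in S$, and again $z\in S$. In both cases $z\in S\cap\mathcal C(0)\cap\Gamma$.
\end{proof}

\begin{thm}\label{extension}
Every finite monotone subset of $H$ is contained in some $M\in\M$.
\end{thm}

\begin{proof}
Let $\{z_1,\dots,z_l\}\subset H$ be monotone, where $l\ge0$. Put $S_0=H$ and $S_i=S_{i-1}\cap\mathcal C(z_i)$. For $i\le l$ we have $z_i\in S_{i-1}$. By Lemmas \ref{degree} and \ref{cut}, each $S_i$ is null-convex and meets every barrier.

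Let $\{x_i\}_{i>l}$ be dense in $\R^n$. For $i>l$, choose inductively a point $z_i\in S_{i-1}$ on the barrier $\{z^+=x_i\}$, and define $S_i$ as before. The whole sequence $\{z_i\}$ is monotone. So $z_i^+\mapsto z_i^-$ is a $1$-Lipschitz map on a dense set. The graph of its continuous extension lies in the closed set $H$.
\end{proof}

\begin{lem}\label{separate}
Let $z_0\notin K_\Lambda$, and let $\xi\ne0$ satisfy $Q(\xi)\ge0$. Then there is $w\in H$ with
\[
Q(w-z_0)=0,\qquad Q(w-z_0-\xi)\ne0,
\]
such that $w$ is a limit of points $w'\in H$ with $Q(w'-z_0)<0$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(b) there is $k\in K$ with $Q(k-z_0)<0$. Choose $M\in\M$ containing $k$; then $z_0\notin M$. Translate so that $z_0=0$.

We have $|\xi^-|\le|\xi^+|$ and $\xi^+\ne0$. Let $w(t)$ be the point of $M$ with $w(t)^+=t\xi^+$. Then $Q(w(0))<0$, and $Q(w(t))\to\infty$ as $|t|\to\infty$ by (\ref{coercive}). Let $t_1<0<t_2$ be the zeros of $Q(w(t))$ nearest to $0$, and put $w_i=w(t_i)$. It suffices to show that $Q(w_i-\xi)\ne0$ for some $i$.

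Suppose not. Then $\langle w_i,\xi\rangle=Q(\xi)$ for $i=1,2$. Since $|w_i^-|=|t_i||\xi^+|$,
\[
0\le Q(\xi)=\langle w_1,\xi\rangle\le2|t_1||\xi^+|\,(|\xi^-|-|\xi^+|)\le0.
\]
So $|\xi^-|=|\xi^+|$ and $\langle w_i,\xi\rangle=0$. This gives $w_i^-\cdot\xi^-=t_i|\xi^-|^2$ and $|w_i^-|=|t_i||\xi^-|$, whence $w_i=t_i\xi$. As $M$ is null-convex, $0\in M$, a contradiction.
\end{proof}

\subsection{Strict monotonicity of generic graphs}
Let $\mathcal B$ be the set of continuous monotone maps $B\colon\R^n\to\R^n$ whose graph $M$ lies in $H$ and has the property
\begin{equation}\label{strict}
z,z'\in M,\quad z\ne z',\quad Q(z-z')=0\quad\Longrightarrow\quad z,z'\in K_\Lambda.
\end{equation}
By Lemma \ref{basic}, all $B\in\mathcal B$ satisfy (\ref{growth}) with the same constants. Their graphs are maximal monotone, and so they contain $K_\Lambda$.

\begin{thm}\label{generic}
For each finite monotone set $S\subset H$ and each $\epsilon>0$, there is $B\in\mathcal B$ whose graph passes within $\epsilon$ of every point of $S$.
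\end{thm}

\begin{proof}
Give $\M$ the topology of locally uniform convergence of the maps $g$. The values $g(0)$ are bounded by (\ref{coercive}), so $\M$ is a compact metrizable space. In view of Theorem \ref{extension}, it suffices to show that the graphs of maps in $\mathcal B$ are dense in $\M$.

1. For $R\in O(n)$, consider the linear coordinates $P=z^++Rz^-$ and $Y=z^+-Rz^-$, in which $Q=P\cdot Y$. Given $P_0\in\R^n$, define $z_*$ by $z_*^+=P_0$ and $z_*^-=0$. If $P(z)=P_0$, then $Q(z-z_*)=0$. So by (\ref{coercive}), subsets of $H$ on which $P$ is bounded are bounded.

Moreover $P(M)=\R^n$ for each $M\in\M$. Indeed, for $0<\theta<1$ the contraction $x\mapsto P_0-\theta Rg(x)$ has a fixed point. The corresponding point $z_\theta\in M$ satisfies $Q(z_\theta-z_*)\le0$. These points are bounded, and any limit point as $\theta\to1$ has $P=P_0$.

Thus, in the coordinates $(P,Y)$, each $M\in\M$ is a maximal monotone operator with domain $\R^n$. A sum of two such operators is maximal monotone \cite{Ro}. Hence for $M,M'\in\M$ and $0<t<1$, the set
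\[
M_t=\{(1-t)z+tz'\mid z\in M,\ z'\in M',\ P(z)=P(z')\}
\]
is maximal monotone. It lies in $H$, because $z$ and $z'$ are null-connected. Every limit point of $M_t$ in $\M$ as $t\to0$ contains $M$, so $M_t\to M$.

2. For each closed ball $\mathcal D\subset\R^{2n}\times\R^{2n}$ with rational center and radius, let $\M_{\mathcal D}$ be the set of $M\in\M$ that contain null-connected points $z_1,z_2$ with $(z_1,z_2)\in\mathcal D$. This set is closed, so its boundary is nowhere dense. By Baire's theorem, the graphs lying on none of these boundaries are dense in $\M$. Fix such a graph $M$. We show that it satisfies (\ref{strict}).

3. Suppose not. Since $M$ is null-convex and $K_\Lambda$ is closed, $M$ contains a segment $[z_0-\xi,z_0+\xi]$ with $\xi\ne0$, $Q(\xi)=0$ and $z_0\notin K_\Lambda$. Lemma \ref{separate} gives $w\in H$ with $Q(w-z_0)=0$ and $\langle w-z_0,\xi\rangle\ne0$. After changing the sign of $\xi$ if necessary, the point $w'=z_0+\xi/2$ satisfies $Q(w'-w)>0$. By Theorem \ref{extension}, there is $M'\in\M$ containing $w$ and $w'$. Since $|(w-z_0)^+|=|(w-z_0)^-|$, we can choose $R$ so that $P(w)=P(z_0)$. Form $M_t$ with this $R$.

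The graph $M$ is interior to $\M_{\mathcal D}$ whenever $\mathcal D$ contains $(z_0-\xi,z_0+\xi)$. So along a sequence $t\to0$, there are null-connected points $a_1^t,a_2^t\in M_t$ converging to $z_0-\xi$ and $z_0+\xi$. Write $a_i^t=(1-t)b_i^t+tv_i^t$, with $b_i^t\in M$, $v_i^t\in M'$ and $P(b_i^t)=P(v_i^t)$. Then
\[
0=Q(a_2^t-a_1^t)=(1-t)Q(b_2^t-b_1^t)+tQ(v_2^t-v_1^t).
\]
Both terms are nonnegative, so $Q(v_2^t-v_1^t)=0$. By Step 1 the points $v_i^t$ are bounded. Along a subsequence they converge to null-connected points $v_1,v_2\in M'$.

Put $e=P(\xi)$. The values of $P-P(z_0)$ at $v_1,w,w',v_2$ are $-e,0,e/2,e$, respectively. The monotonicity of $M'$ and the inequality $Q(w'-w)>0$ give
\[
e\cdot Y(v_1)\le e\cdot Y(w)<e\cdot Y(w')\le e\cdot Y(v_2).
\]
Hence $Q(v_2-v_1)>0$, a contradiction.

4. Finally take $R=I$, so that $P=p$ and $Y=\beta$. By Step 1, $M$ has a point over each $p\in\R^n$. Two distinct points over the same $p$ would be null-connected, and by (\ref{strict}) both would lie in $K$, which is impossible. So $M$ is the graph of a map $B$. This map is locally bounded and has a closed graph, so it is continuous. Thus $B\in\mathcal B$.
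\end{proof}

\subsection{Relaxation in $H$}
We write $\BB_r(z)$ for the open ball in $\R^{2n}$ with center $z$ and radius $r$. The first step below is a standard localization argument for hulls; compare \cite{Ki}.

\begin{lem}\label{relax}
Let $z_0\in H$, $0<r<\dist(z_0,K)$ and $S=H\cap\partial\BB_r(z_0)$. For each nonempty bounded open set $G\subset\R^{n+1}$ and each $\epsilon>0$, there is a perturbation $\omega$ in $G$ with
\[
|\varphi|<\epsilon,\qquad|\omega|<r+\epsilon,\qquad\int_G\dist(z_0+\omega,S)<\epsilon|G|.
\]
\end{lem}

\begin{proof}
1. The set $H'=(H\setminus\BB_r(z_0))\cup S^h$ is closed, and $K\subset H'\subset H$. Let $a,b\in H'$ be null-connected. The part of $[a,b]$ outside $\BB_r(z_0)$ lies in $H'$. The part inside the closed ball is empty or is a segment with endpoints in $S^h$, so it lies in $S^h$. Hence $H'$ is null-convex, $H'=H$, and $z_0\in S^h$.

2. Let $S'$ be the set of $z\in\bar\BB_r(z_0)$ with the following property: for all $G$ and $\epsilon$ there is a perturbation in $G$ with
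\[
|\varphi|<\epsilon,\qquad z+\omega\in\BB_{r+\epsilon}(z_0),\qquad\int_G\dist(z+\omega,S)<\epsilon|G|.
\]
This set is closed and contains $S$. It is also null-convex. Indeed, if $z\in(z_1,z_2)$ with $z_1,z_2\in S'$ null-connected, apply Lemma \ref{wave} and then add in each $G_i$ a perturbation associated with $z_i$. Therefore $z_0\in S^h\subset S'$.
\end{proof}

\section{The admissible set $\U$}\label{sec:admissible}

A \emph{law} is a function $B(x,t,p)$ that equals a fixed element of $\mathcal B$ on each set of a finite measurable partition of $\Omega_T$. By Theorem \ref{lions}, each law generates a unique flow with $\beta=B(x,t,Du)$. Let $\U\subset Z$ be the set of fields of these flows. It is nonempty by Theorem \ref{generic}.

Each $z\in\U$ takes values in $H$, and $\int_{\Omega_T}Q(z)\le\frac12\|u_0\|_{L^2}^2$ by (\ref{energy0}). So $\U$ is bounded in $Z$, by (\ref{coercive}). Let $\X$ be its weak closure.

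\begin{lem}\label{stable}
Let $z,z_j\in\U$ be generated by laws $B,B_j$, where $B_j=B$ outside a measurable set $F_j\subset\Omega_T$. Assume that
\begin{equation}\label{small}
\sup_{0\le s\le T}\|u_j(s)-u(s)\|_{L^2}\to0,\qquad\int_{\Omega_T\setminus F_j}Q(z_j-z)\to0.
\end{equation}
Then $Du_j\wcon Du$ in $L^m$, and the following hold for measurable sets $E\subset\Omega_T$.
\begin{itemize}
\item[(a)] If $|E\cap F_j|\to0$, then $\beta_j\wcon\beta$ in $L^{m'}(E)$.
\item[(b)] If $z\notin K_\Lambda$ a.e.\ in $E$, then $\int_{E\setminus F_j}|z_j-z|\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion holds because $\U$ is bounded. Note that $Q(z_j-z)\ge0$ outside $F_j$.

(a) Suppose that $\beta_j\wcon\beta'$ along a subsequence. Fix $q\in\R^n$ and put $w=(q,B(x,t,q))$. Outside $F_j$,
\[
0\le Q(z_j-w)=Q(z_j-z)+\langle z_j-z,z-w\rangle+Q(z-w).
\]
Integrate over $E'\setminus F_j$, where $E'\subset E$ is measurable, and let $j\to\infty$. We get $\int_{E'}(\beta'-B(x,t,q))\cdot(Du-q)\ge0$. So at a.e.\ point of $E$ the integrand is nonnegative for all rational $q$, and hence for all $q$. As in the proof of Lemma \ref{basic}(b), $\beta'=B(x,t,Du)=\beta$ there.

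(b) Every subsequence has a further subsequence along which $\mathbf 1_{E\setminus F_j}Q(z_j-z)\to0$ a.e. Fix a point of $E$ where $z\notin K_\Lambda$. On the graph of $B(x,t,\cdot)$, the function $Q(\cdot-z)$ is continuous and nonnegative. It tends to infinity at infinity by (\ref{coercive}), and it vanishes only at $z$ by (\ref{strict}). Hence $\mathbf 1_{E\setminus F_j}(z_j-z)\to0$ a.e. Boundedness in $Z$ gives convergence in $L^1$.
\end{proof}

\section{Oscillations in $\U$:\\ final step for the proof of Theorem \ref{thm:G}}\label{sec:oscillation}

\subsection{The oscillation property}
Let $\mathcal K\subset H\setminus K$ be compact and nonempty, and fix $0<r<\dist(\mathcal K,K)$. Let $\mathcal P$ be the set of probability measures $\nu$ on $\bar\BB_{2r}(0)$ with
\[
\int\xi\,d\nu=0,\qquad\int Q(\xi)\,d\nu=0,\qquad\int|\xi|\,d\nu\ge r/2.
\]
It is compact in the weak$^*$ topology.

\begin{lem}\label{uniform}
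There exist $\kappa_0>0$ and a finite set $W\subset H$ such that for each $(z_0,\nu)\in\mathcal K\times\mathcal P$, some $w\in W$ satisfies
\begin{equation}\label{witness}
Q(w-z_0)<-\kappa_0,\qquad\nu\big(\{\xi\mid Q(w-z_0-\xi)>\kappa_0\}\big)>\kappa_0.
\end{equation}
\end{lem}

\begin{proof}
Fix $(z_0,\nu)$. Since $\int Q\,d\nu=0$ and $\nu\ne\delta_0$, the support of $\nu$ contains a point $\xi_0\ne0$ with $Q(\xi_0)\ge0$. Let $w$ be given by Lemma \ref{separate} for $z_0$ and $\xi_0$. The continuous function $\xi\mapsto Q(w-z_0-\xi)$ has $\nu$-mean $Q(w-z_0)=0$ and does not vanish at $\xi_0$. So it is positive on a set of positive $\nu$-measure. Replacing $w$ by a nearby point $w'\in H$ with $Q(w'-z_0)<0$, we obtain (\ref{witness}) for some $\kappa_0>0$. For fixed $w$ and $\kappa_0$, the conditions (\ref{witness}) are open in $(z_0,\nu)$. The lemma follows by compactness.
\end{proof}

\begin{thm}\label{oscillation}
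There is $\kappa=\kappa(\mathcal K)>0$ such that for each $z\in\U$ there is a sequence $z_j\in\U$ with
\[
z_j\wcon z\ \text{ in }Z,\qquad\liminf_{j\to\infty}\|z_j-z\|_{L^1(\Omega_T)}\ge\kappa\,|\{z\in\mathcal K\}|.
\]
\end{thm}

\begin{proof}
Let $z=(Du,\beta)$ be generated by the law $B$, and let $E=\{z\in\mathcal K\}$. Fix a sequence $\epsilon_j\to0$ with $0<\epsilon_j<r/2$. The proof has five steps.

1. \emph{Choice of cubes.} Consider the grid of open cubes in $\R^{n+1}$ with side $\ell_j=2^{-j}T$ and a vertex at the origin. Let $\mathcal J_j$ be the family of its cubes $J\subset\Omega_T$ with $|J\cap E|>|J|/2$, and let $E_j$ be their union. Let $\bar z_J$ be the mean of $z$ over $J$, and let $z_J$ be a point of $\mathcal K$ nearest to $\bar z_J$. Then $|J|\,|z_J-\bar z_J|\le2\int_J|z-\bar z_J|$. By the Lebesgue differentiation theorem,
\begin{equation}\label{cubes}
|E_j\setminus E|+|E\setminus E_j|\to0,\qquad\sum_{J\in\mathcal J_j}\int_J|z-z_J|\to0.
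\end{equation}
Write $J=J_x\times I$, with $I$ a time interval. Let $J'=\frac12J_x\times I$, where $\frac12J_x$ is the concentric cube of half the side. Let $F_j$ be the union of the sets $J'$.

2. \emph{The new law.} By Lemma \ref{relax}, there exist a perturbation $\omega_J$ in $J'$ and a simple function $k_J\colon J'\to H\cap\partial\BB_r(z_J)$ with
\[
|\varphi_J|<\epsilon_j,\qquad|\omega_J|<2r,\qquad\int_{J'}|z_J+\omega_J-k_J|<\epsilon_j|J'|.
\]
By (\ref{means}), the distribution of $\omega_J$ under the normalized Lebesgue measure on $J'$ belongs to $\mathcal P$. Let $w_J\in W$ be given by Lemma \ref{uniform} for $z_J$ and this measure, and put
\[
J''=\{(x,t)\in J'\mid Q(w_J-k_J(x,t))\ge0\}.
\]
Since $Q$ is Lipschitz on bounded sets, (\ref{witness}) and Chebyshev's inequality give
\begin{equation}\label{portion}
|J''|\ge\tfrac12\kappa_0|J'|\qquad\text{for all }J\in\mathcal J_j\text{ and all large }j.
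\end{equation}

For each value $k$ of $k_J$, use Theorem \ref{generic} to choose a map in $\mathcal B$ whose graph contains a point $\tilde k$ with $|\tilde k-k|<\epsilon_j$. If $Q(w_J-k)\ge0$, then $\{k,w_J\}$ is monotone. In this case we also require the graph to contain a point $\tilde w$ with $|\tilde w-w_J|<\epsilon_j$. Let $B_j$ equal this map on $\{k_J=k\}$, and let $B_j=B$ outside $F_j$. Let $z_j=(Du_j,\beta_j)\in\U$ be generated by $B_j$. We regard $\tilde k$ as a function on $F_j$, and $\tilde w$ as a function on the union of the sets $J''$.

3. \emph{The energy estimate.} Let $\omega_j=(D\varphi_j,\psi_j)$ be the sum of the $\omega_J$, and put $\rho_j=\mathbf 1_{F_j}(\tilde k-z-\omega_j)$. Then $\rho_j\to0$ in $L^1$ by (\ref{cubes}) and Step 2. Also $N(\rho_j)\le C(1+N(z))$, so $\rho_j\to0$ in $Z$.

On $F_j$ we have $Q(z_j-\tilde k)\ge0$, and hence
\[
Q(z_j-z-\omega_j)\ge\langle z_j-\tilde k,\rho_j\rangle+Q(\rho_j).
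\]
The right-hand side tends to $0$ in $L^1$, because $z_j$ is bounded in $Z$. Now apply (\ref{energy}) to the flows $(u_j,\beta_j)$ and $(u+\varphi_j,\beta+\psi_j)$. Uniformly in $s$,
\[
\tfrac12\|u_j(s)-u(s)-\varphi_j(s)\|_{L^2}^2+\int_{\Omega_s\setminus F_j}Q(z_j-z)\le o(1).
\]
Both terms are nonnegative and $|\varphi_j|<\epsilon_j$, so (\ref{small}) holds.

4. \emph{Weak convergence.} By Lemma \ref{stable} and (\ref{cubes}), we have $Du_j\wcon Du$ in $\Omega_T$, $\beta_j\wcon\beta$ in $\Omega_T\setminus E$, and
\begin{equation}\label{outer}
\int_{E_j\setminus F_j}|\beta_j-\beta|\to0.
\end{equation}
It remains to control the flux in the inner parts $J'$, for which we use (\ref{balance}).

Let $J=J_x\times(t_1,t_2)\in\mathcal J_j$ and $1\le i\le n$. Choose $\zeta\in C_c^\infty(J_x)$ with $D\zeta=e_i$ in $\frac12J_x$, $|\zeta|\le\ell_j$ and $|D\zeta|\le C_n$. Then
\[
\int_J(\beta_j-\beta)\cdot D\zeta=-\Big[\int_{J_x}(u_j-u)\zeta\,dx\Big]_{t=t_1}^{t=t_2}.
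\]
The grid has $T/\ell_j$ time layers, so summation gives
\[
\sum_{J\in\mathcal J_j}\Big|\int_J(\beta_j-\beta)\cdot e_i\Big|\le(C_n+1)\int_{E_j\setminus F_j}|\beta_j-\beta|+2T\sup_s\|u_j(s)-u(s)\|_{L^1(\Omega)}.
\]
This tends to $0$ by (\ref{outer}) and (\ref{small}). Testing with uniformly continuous functions, we find that $\mathbf 1_{E_j}(\beta_j-\beta)\wcon0$. Together with (\ref{cubes}), this proves that $z_j\wcon z$ in $Z$.

5. \emph{The lower bound.} At a.e.\ point of $J''$, the points $z_j$ and $\tilde w$ lie on the same monotone graph, so $Q(z_j-\tilde w)\ge0$. On the other hand, $Q(z_J-\tilde w)\le-\kappa_0/2$ for large $j$, by (\ref{witness}). Since $z_J$ and $\tilde w$ stay in a bounded set determined by $\mathcal K$ and $W$, there is $\kappa_1=\kappa_1(\mathcal K)>0$ such that $|z_j-z_J|\ge\kappa_1$ a.e.\ in $J''$. By (\ref{cubes}) and (\ref{portion}),
\[
\liminf_{j\to\infty}\|z_j-z\|_{L^1(\Omega_T)}\ge2^{-n-1}\kappa_0\kappa_1|E|.\qedhere
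\]
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:G}}

\begin{proof}
The arguments use only that $V$ is a closed subspace of $\{v\in L^2\mid Dv\in L^m\}$ containing $C_c^\infty(\Omega)$. They therefore cover both boundary conditions.

1. Let $z\in\X$ be a point of continuity as in Lemma \ref{baire}. We show that $z\in K$ a.e., which proves (i). Choose $z^i\in\U$ with $z^i\wcon z$. Then $z^i\to z$ in $L^1$, so $z\in H$ a.e.

Suppose that $z\notin K$ on a set of positive measure. Then there is a bounded open set $O\subset\R^{2n}$ with $\bar O\cap K=\emptyset$ and $a:=|\{z\in O\}|>0$. Put $\mathcal K=H\cap\bar O$. We have $|\{z^i\in\mathcal K\}|\ge a/2$ for large $i$. By Theorem \ref{oscillation} and the metrizability of $\X$, there are $\hat z^i\in\U$ with $\hat z^i\wcon z$ and $\|\hat z^i-z^i\|_{L^1}\ge\kappa a/4$ for large $i$. This contradicts the continuity at $z$.

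2. The first half of (ii) is Proposition \ref{unique}. Assume now that no weak solution satisfies $Du\in\Lambda$ a.e. By Step 1 and Lemma \ref{baire}, it suffices to show that $\X$ has no isolated point.

An isolated point $z$ would belong to $\U$ and be a point of continuity. It would thus be the field of a weak solution, and $z\notin K_\Lambda$ on a set of positive measure. By Lemma \ref{basic}(b) and the separability of $K$, there are $k\in K$ and $\delta>0$ such that the set
\[
F=\{Q(z-k)<-\delta,\ |z|<1/\delta\}
\]
has positive measure. By Theorem \ref{generic}, there is $B'\in\mathcal B$ whose graph contains a point $k'$ so close to $k$ that $Q(z-k')<0$ on $F$. Then $z$ is off the graph of $B'$ everywhere in $F$.

Choose $F_j\subset F$ with $0<|F_j|\to0$. Replace the law of $z$ by $B'$ on $F_j$, and let $z_j\in\U$ be the resulting field. Then $z_j\ne z$. By (\ref{energy}) and (\ref{coercive}),
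\[
\tfrac12\|u_j(s)-u(s)\|_{L^2}^2+\int_{\Omega_s\setminus F_j}Q(z_j-z)\le C_1\int_{F_j}(1+N(z))\to0.
\]
Lemma \ref{stable} gives $z_j\wcon z$, a contradiction.

3. For (iii), let $u_0\in V$, and suppose that a weak solution with field $z=(Du,\beta)$ satisfies $Du\in\Lambda$ a.e. By (ii), it is enough to show that $Du_0\in\Lambda$ a.e.

By (\ref{energy0}) with $v=u_0$, we have $\int_{\Omega_s}\beta\cdot(Du-Du_0)\le0$. Then (\ref{coercive}) with $w=(Du_0,0)$ gives $\int_{\Omega_s}|Du|^m\le Cs$. So the averages $\bar u_s=s^{-1}\int_0^su\,dt$ are bounded in $V$. They converge to $u_0$ in $L^2$ as $s\to0$, and hence $D\bar u_s\wcon Du_0$ in $L^m$.

Fix $B\in\mathcal B$ and put $\mu(p)=\min_{k\in K_\Lambda}Q(k-(p,B(p)))$. The minimum is attained by (\ref{coercive}). Since the graph of $B$ contains $K_\Lambda$, we have $\mu\ge0$. By (\ref{strict}), $\mu(p)>0$ for $p\notin\Lambda$. Finally,
\[
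\int_\Omega\mu(Du_0)\le\frac1s\int_{\Omega_s}(\beta-B(Du_0))\cdot(Du-Du_0)\le-\int_\Omega B(Du_0)\cdot(D\bar u_s-Du_0).
\]
The right-hand side tends to $0$ as $s\to0$. Therefore $Du_0\in\Lambda$ a.e.
\end{proof}

\section{Lipschitz solutions for radial fluxes}\label{sec:radial}

In this section $m=2$, and $A$ is given by (\ref{radial}) with $\sigma$ continuous and odd.

\subsection{An open set of laminates}
Fix $L>0$ and put
\[
\mathcal V=\{(se,re)\mid(s,r)\in\mathcal O_L,\ sr\ne0,\ e\in\R^n,\ |e|=1\}.
\]
By the symmetry of $\mathcal O_L$, this is the set of points $(p,\mu p)$ with $p\ne0$, $\mu\ne0$ and $(|p|,\mu|p|)\in\mathcal O_L$. Let $U$ be the union of all open segments $(w_1,w_2)$, where $w_i=(p_i,\mu_ip_i)\in\mathcal V$ are null-connected and
\begin{equation}\label{nondeg}
p_1\ne p_2,\qquad\mu_1\ne\mu_2,\qquad Q(w_1)\ne Q(w_2).
\end{equation}

\begin{lem}\label{open}
The set $U$ is open and bounded. Each point of $\mathcal V$ lies on an open segment in $U$ that has endpoints in $K$ and direction $(e,0)$ for some unit vector $e$. In particular, $\mathcal V\subset U$.
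\end{lem}

\begin{proof}
1. Boundedness is clear. Let $z=(1-\lambda)w_1+\lambda w_2$, with $w_i$ as above and $0<\lambda<1$. For $z'=(p',\beta')$ near $z$, define $P_1,P_2\in\R^n$ by
\[
P_1+P_2=p',\qquad\mu_1P_1+\mu_2P_2=\beta'.
\]
For $\tau>0$, put $p_1'=(1+\tau)P_1$, $p_2'=(1+\tau^{-1})P_2$ and $w_i'=(p_i',\mu_ip_i')$. Then $z'=(w_1'+\tau w_2')/(1+\tau)$. The points $w_1'$ and $w_2'$ are null-connected if and only if
\[
F(\tau):=(\tau P_1-P_2)\cdot(\tau\mu_1P_1-\mu_2P_2)=0.
\]
For $z'=z$ and $\tau=\lambda/(1-\lambda)$, we have $w_i'=w_i$, $F(\tau)=0$ and
\[
\tau F'(\tau)=F(\tau)+\mu_1\tau^2|P_1|^2-\mu_2|P_2|^2=\lambda^2\big(Q(w_1)-Q(w_2)\big)\ne0.
\]
This simple root persists for $z'$ near $z$. The corresponding points $w_i'$ lie in $\mathcal V$ and satisfy (\ref{nondeg}). Hence $U$ is open.

2. Let $(se,re)\in\mathcal V$. The section $\{t\mid(t,r)\in\mathcal O_L\}$ is an interval $(a,b)$. Here $a$ is the larger of $\inf\{t>-L\mid\sigma(t)>r\}$ and $\inf\{t>-L\mid\sigma(t)<r\}$, and $b$ is defined symmetrically. By continuity $\sigma(a)=\sigma(b)=r$, so $(ae,re)$ and $(be,re)$ lie in $K$. If $a<a'<b'<b$ and $a'b'\ne0$, then $(a'e,re)$ and $(b'e,re)$ are null-connected points of $\mathcal V$ satisfying (\ref{nondeg}). So the open segment from $(ae,re)$ to $(be,re)$ lies in $U$.
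\end{proof}

\begin{lem}\label{twostep}
For each $z\in U$ and $\epsilon>0$ there is $\delta>0$ with the following property. For every nonempty bounded open set $G\subset\R^{n+1}$ and every $\eta>0$, there is a perturbation $\omega$ in $G$ with
\[
|\varphi_t|<\eta,\qquad\dist(z+\omega,\R^{2n}\setminus U)>\delta,\qquad\int_G\dist(z+\omega,K)<\epsilon|G|.
\]
\end{lem}

\begin{proof}
Let $z\in(w_1,w_2)$ as in the definition of $U$. By Lemma \ref{open}, each $w_i$ is interior to a closed segment $I_i\subset U$ of direction $(e,0)$, for some unit vector $e$, whose endpoints are within $\epsilon/2$ of $K$. The set $[w_1,w_2]\cup I_1\cup I_2$ is a compact subset of $U$. Let $2\delta$ be its distance from $\R^{2n}\setminus U$. Apply Lemma \ref{wave} to $[w_1,w_2]$ in $G$, and then to $I_i$ in $G_i$, with sufficiently small errors. Part (c) of that lemma applies each time.
\end{proof}

\begin{thm}\label{lipschitz}
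Let $(u^*,\beta^*)$ be a flow with $u^*\in W^{1,\infty}(\Omega_T)$ and with a bounded continuous field $z^*$. Suppose that there is a nonempty open set $G\subset\Omega_T$ such that $z^*\in U$ in $G$ and $z^*\in K$ in $\Omega_T\setminus G$. Then $(\ref{ibP})$ has continuum many Lipschitz solutions.
\end{thm}

\begin{proof}
1. Let $\U'$ be the set of fields $z^*+\omega$, where $\omega$ is a perturbation in $G$ with $|\varphi_t|<1$ and $z^*+\omega\in U$ in $G$. Let $\X'$ be its weak closure in $Z$. The functions $\varphi$ that occur are uniformly Lipschitz on $\R^{n+1}$. So each element of $\X'$ is the field of a flow with $u\in W^{1,\infty}(\Omega_T)$.

Since $U$ is open, an element of $\U'$ stays in $\U'$ after adding a small multiple of any perturbation in $G$. Hence $\X'$ has no isolated points. By Lemma \ref{baire}, it suffices to show that each point of continuity takes values in $K$ a.e.

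2. Let $z\in\U'$ and $\epsilon>0$. For $y\in G$, let $\delta(y)\in(0,\epsilon)$ be given by Lemma \ref{twostep} for $z(y)$ and $\epsilon$. By Vitali's covering theorem, there are finitely many disjoint balls $G_i\subset G$, with centers $y_i$ and radii less than $\epsilon$, such that
\[
|z-z(y_i)|<\delta(y_i)\ \text{ in }G_i,\qquad\Big|G\setminus\bigcup_iG_i\Big|<\epsilon.
\]
In each $G_i$, add to $z$ the perturbation given by Lemma \ref{twostep} for $z(y_i)$, with $\eta$ small. The resulting field $z_\epsilon$ lies in $\U'$, and $\int_{\Omega_T}\dist(z_\epsilon,K)\le C\epsilon$. The difference $z_\epsilon-z$ is uniformly bounded, and by (\ref{means}) it has mean zero on each $G_i$. So $z_\epsilon\wcon z$ as $\epsilon\to0$.

Consequently, each $z\in\X'$ is a weak limit of fields $z_j\in\U'$ with $\int\dist(z_j,K)\to0$. At a point of continuity the convergence holds in $L^1$, and so $z\in K$ a.e.
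\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:R}}

\begin{proof}
Take $\tilde\sigma$ and $L$ from Lemma \ref{modI} in \textbf{Case I}, and from Lemma \ref{modII} in \textbf{Case II}. Let $u^*$ be given by Theorem \ref{classical}, and put $\beta^*=\tilde A(Du^*)$. Then $(u^*,\beta^*)$ is a flow with a bounded continuous field $z^*$. Define the open set
\begin{align*}
G&=\{(x,t)\in\Omega_T\mid|Du^*|>\delta\}&&(\textbf{Case I}),\\
G&=\{(x,t)\in\Omega_T\mid|Du^*|\notin\Sigma\cup\{0\}\}&&(\textbf{Case II}).
\end{align*}
By those lemmas and Lemma \ref{open}, we have $z^*\in\mathcal V\subset U$ in $G$ and $z^*\in K$ outside $G$. If $G\ne\emptyset$, then Theorem \ref{lipschitz} gives continuum many Lipschitz solutions. In \textbf{Case I} this always happens, because $\delta<M_0$.

Consider \textbf{Case II}, and suppose that $G=\emptyset$. By continuity, $|Du^*|\in\Sigma\cup\{0\}$ on $\bar\Omega_T$, in particular at $t=0$. The gradient $Du_0$ vanishes at a maximum point of $u_0$ in $\bar\Omega$; at a boundary point this follows from the Neumann condition. Since $\Omega$ is connected, $|Du_0|$ takes every value in $[0,M_0]$. Hence $(0,M_0)\subset\Sigma$, so that $M_0\le s^*$ and $0\in\Sigma$. Thus $u^*$ is a classical solution to (\ref{ibP}) with $Du^*\in\Lambda$. By Proposition \ref{unique}, it is the only Lipschitz solution. This proves (i) and (ii).

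Finally, let $\Omega$ be convex and $M_0\le s^*$. Then we are in \textbf{Case II}, and Theorem \ref{classical} gives $|Du^*|\in[0,M_0]\subset\Sigma$. So $G=\emptyset$, and (iii) follows.
\end{proof}

\end{document}
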